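\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Si}{\Sigma}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\te}{\theta}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}

\title{Isoperimetric sets for the ball and slab densities\\ in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

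\begin{abstract}
We study the isoperimetric problem in $\rn$, $N\ge3$, for a density that takes one value on a ball or a slab and another value outside. For the ball we determine all minimizers, for every volume and every ratio of the two values. They are bounded by spherical caps that obey Snell's law, and they include a family of lenses that is never optimal in the plane. For a slab of lower density we show that minimizers leave the slab at a single critical volume. Ca\~nete, Miranda and Vittone conjectured that a planar minimizer never leaves the strip on both sides, and this was proved recently. We show that the same is true in $\mathbb R^3$ and false in every dimension $N\ge4$.
\end{abstract}

\section{Introduction and main results}

Among sets of given volume in $\rn$, balls have the least perimeter (see \cite{Maggi}). The question becomes much harder when volume and perimeter are weighted by a density $f$:
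\[
V(\Om)=\int_\Om f\,dx,\qquad \cF(\Om)=\int_{\pa^*\Om}f\,d\cH^{N-1}.
\]
The minimizers are half-spaces for the Gaussian density \cite{Borell}, centred balls for radial log-convex densities \cite{Chambers}, and balls with the origin on their boundary for $|x|^p$, $p>0$ \cite{BBCLT}. For existence results see \cite{MP}.

Piecewise constant densities were investigated by Ca\~nete, Miranda and Vittone \cite{CMV}. They found that the boundary of a minimizer is refracted according to Snell's law, and they treated the strip and the disc in the plane. Two points that they left open were settled in 2026. Leon, Pavlak, Pulla and Shen \cite{LPPS} proved their conjecture that the four-arc sets, which leave the strip on both sides, are never isoperimetric. Pavlak and Shen \cite{PS} proved that, for a disc of lower density, the two families of large minimizers exchange roles exactly once. All these results on the strip and the disc are planar. To our knowledge both problems have remained open for $N\ge3$.

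We take our method from Cavallina, Henrot and Sakaguchi \cite{CHS}, who considered two half-spaces with a prescribed volume in each. They symmetrize, replace the part of the set in each half-space by a spherical dome with the same base and volume, and then select the minimizer by Snell's law and monotonicity. Here only the total volume is prescribed, the interface is curved or disconnected, and inside the slab the boundary is in general a Delaunay hypersurface.

\medskip
Throughout, $N\ge3$, $B$ is the open unit ball and $\Pi=\{|x_1|<1\}$. We consider two densities:
\begin{itemize}
\item the \emph{ball density}, $f=\la$ in $B$ and $f=1$ outside $\ol B$, where $\la>0$, $\la\ne1$, with interface $\Si=\pa B$;
\item the \emph{slab density}, $f=1$ in $\Pi$ and $f=\la>1$ outside $\ol\Pi$, with interface $\Si=\pa\Pi$.
\end{itemize}
As in \cite{CMV}, $f=\ga:=\min\{1,\la\}$ on $\Si$. The components of $\rn\setminus\Si$ are called \emph{phases}, and the two hyperplanes of $\pa\Pi$ are called \emph{walls}. For $v>0$ the problem is
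\begin{equation}\label{pb}
\cP(v)=\min\{\cF(\Om):\ \Om\subset\rn\text{ has finite perimeter and }V(\Om)=v\}.
\end{equation}
For the slab, $\cP_0(v)$ denotes the same minimum over subsets of $\Pi$. Sets are identified up to null sets. We write $P$ for the perimeter, $\om$ for the measure of the unit ball of $\mathbb R^{N-1}$, and $e(v)=N|B|^{1/N}v^{(N-1)/N}$ for the perimeter of a ball of measure $v$.

Theorems \ref{main1} and \ref{main2} solve \eqref{pb} completely for the ball density. For $\la<1$ the planar picture persists, with a single transition. For $\la>1$ close to $1$ a new phase of lenses appears. Theorem \ref{main3} concerns the slab. There is a single volume at which minimizers leave $\Pi$, and they leave it on one side only when
\[
\la>\la_N:=\frac{N-1}{2\sqrt{N-2}} .
\]
Since $\la_3=1$, the conjecture of \cite{CMV} holds in $\mathbb R^3$. For every $N\ge4$ it fails when $\la$ is close to $1$. We do not claim that $\la_N$ is optimal for $N\ge4$. The one-sided minimizers belong to an explicit one-parameter family, but we do not prove that only one of its members is optimal for a given volume.

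In section \ref{s2} we reduce the problem to sets of revolution with spherical caps. Existence and regularity are treated in section \ref{s3}. In section \ref{s4} we use Snell's law and second variations to obtain short lists of candidates, which we compare in section \ref{s5}.

\section{Geometrical properties of minimizers}\label{s2}

For the ball density, $\Om^*$ is the spherical symmetrization of $\Om$: each slice $\Om\cap\{|x|=t\}$ is replaced by a cap of equal area centred at $te_1$, of angular radius $\te(t)$. For the slab density, $\Om^*$ is the Schwarz symmetrization: each slice $\Om\cap\{x_1=t\}$ is replaced by a disc of equal area centred on the $x_1$ axis, of radius $r(t)$. Put $\xi(x)=|x|$ in the first case and $\xi(x)=x_1$ in the second. We call $\Om$ \emph{symmetric} if $\Om=\Om^*$. The next lemma is contained in \cite[Theorems 1.1 and 1.2]{CPS} for the first case and in \cite[Theorems 1.1 and 1.2]{BCF} for the second.

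\begin{lemma}\label{sym}
Let $\Om$ have finite perimeter and finite measure.
\begin{itemize}
\item[\rm(i)] The area of the slices is a $BV$ function of $t$, and $P(\Om^*,\xi^{-1}(A))\le P(\Om,\xi^{-1}(A))$ for every Borel set $A$. Hence $V(\Om^*)=V(\Om)$ and $\cF(\Om^*)\le\cF(\Om)$.
\item[\rm(ii)] Suppose that $\cF(\Om^*)=\cF(\Om)$, so that $P(\Om^*)=P(\Om)$. Suppose also that the values of $t$ at which both one-sided limits of $\te$ lie in $(0,\pi)$ (respectively, both limits of $r$ are positive) form an interval, in whose interior $\te$ (respectively $r$) is locally absolutely continuous. Then $\Om$ is a rotation of $\Om^*$ about the origin (respectively, a translate of $\Om^*$ parallel to the walls).
\end{itemize}
\end{lemma}

Consider the ball density and let $D_\te=\{x\in\pa B: x_1>\cos\te\}$. A symmetric set has parts $\Om_-=\Om\cap B$ and $\Om_+=\Om\setminus\ol B$, whose traces on $\Si$ are caps $D_{\te_-}$ and $D_{\te_+}$.

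For $0<\te<\pi$ and $\te<\ph<\te+\pi$, let $K(\te,\ph)$ be the ball, half-space or complement of a ball that meets $\Si$ in $D_\te$ and whose outer normal along the edge of $D_\te$ is $(\cos\ph,\sin\ph)$ in the meridian half-plane. Its boundary has principal curvatures $h=\sin\ph/\sin\te$, and it is a ball exactly when $\ph<\pi$. As $\ph$ increases, $|K\cap B|$ decreases from $|B|$ to $0$. As $\ph$ increases to $\pi$, $|K\setminus B|$ increases from $0$ to $\infty$.

For the slab density, a \emph{dome} is the intersection of an outer half-space with a ball that crosses its wall.

\begin{theorem}\label{caps}
Let $\Om$ be symmetric. There is a set $\Om^\sharp$ with the same measure in each phase and the same traces on $\Si$, such that $\cF(\Om^\sharp)\le\cF(\Om)$ and the following holds.
\begin{itemize}
\item[\rm(a)] Ball density. If $0<\te_\pm<\pi$, then $\Om^\sharp$ agrees in the corresponding phase with some $K(\te_\pm,\ph_\pm)$, and $\ph_+<\pi$. If $\te_\pm=0$, then $\Om_\pm^\sharp$ is a ball or is empty. If $\te_-=\pi$, then $B\setminus\Om^\sharp$ is a ball or is empty. If $\te_+=\pi$, then $B\cup\Om^\sharp$ is a ball.
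\item[\rm(b)] Slab density. We have $\Om^\sharp=\Om$ in $\Pi$, and in each outer half-space $\Om^\sharp$ is a dome, a ball, or empty.
\end{itemize}
The inequality is strict unless $\Om$ itself has this form.
\end{theorem}

\begin{proof}
We use the gluing argument of \cite[Theorem 2.2]{CHS}; for the phase $B$ compare also \cite{BS}. Let $U$ be a phase other than $\Pi$. If the trace of $\Om\cap U$ is empty or is all of $\pa B$, apply the classical isoperimetric inequality to $\Om\cap U$, $B\setminus\Om$ or $B\cup\Om$.

Otherwise choose $K$ with the same trace and with $|K\cap U|=|\Om\cap U|$. If $K$ is a ball, the set $(\Om\cap U)\cup(K\setminus U)$ has measure $|K|$. Its perimeter is $P(\Om,U)+P(K,\rn\setminus\ol U)$, because the traces match. Thus $P(\Om,U)\ge P(K,U)$, with equality only if the glued set is $K$.

The remaining cases occur only for $U=B$. If $K$ is the complement of a ball, pass to complements. If $K$ is a half-space, the divergence theorem gives
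\[
P(\Om,B)\ge-\int_{\pa^*\Om\cap B}\nu_1\,d\cH^{N-1}=\om\sin^{N-1}\te_-=P(K,B).
\]
Equality forces $\nu=-e_1$ almost everywhere, so $\Om\cap B=K\cap B$.
\end{proof}

\begin{definition}
A \emph{rim} is an $(N-2)$-sphere along which a smooth piece of $\pa\Om\setminus\Si$ reaches $\Si$. It is of \emph{type I} if another such piece reaches it from the other side, and of \emph{type II} if it bounds a piece of $\pa\Om$ lying on $\Si$. The \emph{angle of incidence} $\al$ of a piece is the angle at its rim between the outer normal of $\Om$ and the outer normal of $B$ or $\Pi$.
\end{definition}

For $K(\te,\ph)$ we have $\al=\ph-\te\in(0,\pi)$.

\section{Existence of a minimizer and its regularity}\label{s3}

\begin{theorem}\label{exist}
The minima $\cP(v)$ and $\cP_0(v)$ are attained. If $\Om$ is a minimizer, then so is $\Om^*$, and $\Om^*$ has the form described in Theorem \ref{caps}.
\end{theorem}

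\begin{proof}
Replace each set of a minimizing sequence by $(\Om^*)^\sharp$, placing any detached outer ball so that it touches $\Si$. These sets lie in a fixed ball. For the ball density, the outer ball has measure at most $v+|B|$ and meets $\ol B$. For the slab density, every slice has area at most half the perimeter, and a dome of height $d$ contains a ball of diameter $d$.

The functional $\cF$ equals $\ga P$ plus a positive multiple of the perimeter in an open set, so it is lower semicontinuous in $L^1$. Compactness in $BV$ gives a minimizer. The last assertion follows from Lemma \ref{sym} and Theorem \ref{caps}.
\end{proof}

Let $\Om$ be a symmetric minimizer, other than the set $B$ in the case of the ball density. Flows of vector fields tangent to $\Si$ preserve $f$. Hence there is a Lagrange multiplier $H$ such that
\[
\cG=\cF-HV
\]
is stationary at $\Om$ under all these flows. In particular the smooth part of $\pa\Om\setminus\Si$ has mean curvature $H$ (the sum of the principal curvatures).

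We shall use the following remark. Let $\Om_t$ be competitors with $V(\Om_t)\to v$, and suppose that a smooth piece of $\pa\Om_t$ away from $\Si$ converges smoothly to a piece of $\pa\Om$. Then
\begin{equation}\label{fix}
\cG(\Om_t)\ge\cG(\Om)-o\big(|V(\Om_t)-v|\big).
\end{equation}
Indeed, that piece has mean curvature $H+o(1)$, so pushing it to restore the volume changes $\cG$ by $o(|V(\Om_t)-v|)$.

For the slab, let $\delta_t(x_1,y)=(x_1,t^{1/(N-1)}y)$. Then $V(\delta_t\Om)=tV(\Om)$ and, with $\nu=(\nu_1,\nu')$,
\begin{equation}\label{dil}
\cF(\delta_t\Om)=\int_{\pa^*\Om}f\,\big(t^2\nu_1^2+t^{2(N-2)/(N-1)}|\nu'|^2\big)^{1/2}\,d\cH^{N-1}.
\end{equation}

\begin{lemma}\label{arc}
For the slab density, $\cP$ and $\cP_0$ are continuous and strictly subadditive. Let $\Om$ be a symmetric minimizer for either problem. Then $H=(N-1)/R$ for some $R>0$, and $\pa\Om\cap\Pi$ is empty or is generated by a single arc $(x_1(s),r(s))$. This arc satisfies
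\begin{equation}\label{ode}
x_1'=-\sin\ph,\qquad r'=\cos\ph,\qquad \ph'+(N-2)\frac{\sin\ph}{r}=H,\qquad 0<\ph<\pi,
\end{equation}
and, for some constant $k$,
\begin{equation}\label{first}
\sin\ph=u-ku^{2-N},\qquad u=r/R .
\end{equation}
If $k\ne0$, the arc joins the two walls and is smooth up to them. If $k=0$, it lies on a circle of radius $R$ centred on the axis.
\end{lemma}

\begin{proof}
By \eqref{dil}, $\cP(v)\le\cP(tv)<t\cP(v)$ for $t>1$, and likewise for $\cP_0$. This gives continuity and strict subadditivity. Differentiating \eqref{dil} at $t=1$ gives $Hv>0$.

By \cite{GMT}, $\pa\Om\cap\Pi$ is analytic outside a closed set of dimension at most $N-8$. By symmetry this set lies on the axis. Off the axis, the boundary is therefore generated by arcs that solve the equations in \eqref{ode}, with outer normal $(\cos\ph,\sin\ph)$. We have $\sin\ph\ge0$ because $\Om=\Om^*$. At a zero of $\sin\ph$ we would have $\ph'=H>0$, and the sign would change. So $\sin\ph>0$, and the arcs are graphs over disjoint intervals of the axis.

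Equation \eqref{first} is the classical first integral of \eqref{ode} (see \cite{HY}). If $k\ne0$, it keeps $r$ away from $0$, so the arc continues until it reaches the walls. If $k=0$, it gives $\ph'=1/R$. Finally, if an arc ends on the axis at $x_1=t\in(-1,1)$, then cutting $\Om$ along $\{x_1=t\}$ adds no perimeter. By strict subadditivity $\Om$ lies on one side of this hyperplane. Hence there is at most one arc.
\end{proof}

\section{Characterization of the candidate minimizers}\label{s4}

\subsection{Some preliminary geometrical lemmas}

Put
\[
I(\ph)=\int_0^\ph\sin^Nt\,dt,\qquad J(\ph)=\int_0^\ph\sin^{N-2}t\,dt,\qquad L(\ph)=\frac{I(\ph)}{\sin^N\ph},
\]
\[
\psi(\ph)=\sin^{N+1}\ph-NI(\ph)\cos\ph .
\]
A \emph{segment} of radius $R$ and half-angle $\ph$ is a set congruent to $\{|x|<R,\ x_1>R\cos\ph\}$. Its base has radius $a=R\sin\ph$. Parts (i) and (ii) of the next lemma are essentially in \cite[section 4]{CHS}.

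\begin{lemma}\label{form}
\begin{itemize}
\item[\rm(i)] A segment has measure $W=\om R^NI(\ph)$ and curved area $A=(N-1)\om R^{N-1}J(\ph)$. Moreover,
\begin{equation}\label{seg}
A-NW/R=\om a^{N-1}\cos\ph .
\end{equation}
\item[\rm(ii)] On $(0,\pi)$ we have $\psi>0$ and $L'>0$. For a fixed base, $W=\om a^NL(\ph)$ and $dA/dW=(N-1)\sin\ph/a$.
\item[\rm(iii)] Fix $\al\in(0,\pi)$, and let $K_R=K(\ph-\al,\ph)$ be the ball of radius $R$ with angle of incidence $\al$. Then $R=\cos\al-\sin\al\cot\ph$ and
\[
\frac{d}{dR}|K_R\setminus B|=N\om R^{N-1}I(\ph),\qquad \frac{d}{dR}|K_R\cap B|=N\om R^{N-1}I(\pi-\ph).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows by slicing and from $(N-1)J-NI=\sin^{N-1}\ph\cos\ph$.

For $\ph<\pi/2$ we have $I(\ph)\cos\ph<\sin^{N+1}\ph/(N+1)$, so $\psi>0$. For $\ph\ge\pi/2$ this is clear. Also $L'=\psi/\sin^{N+1}\ph$, and $dA/dW$ is the mean curvature.

In (iii), $R=\sin(\ph-\al)/\sin\ph$. The centre of $K_R$ is $ze_1$, where $z^2=1+R^2-2R\cos\al$ and $z\cos\ph=\cos\al-R$. Thus $dz/dR=-\cos\ph$. The derivative of $|K_R\setminus B|$ is therefore $A-\om a^{N-1}\cos\ph$, which equals $NW/R$ by \eqref{seg}. Subtracting it from the derivative of $|K_R|$ gives the last formula.
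\end{proof}

Let $\rho_-$ and $\rho_+$ be the densities on the inner and outer sides of $\Si$. The following laws go back to \cite{CMV} and \cite{CHS}.

\begin{theorem}[Snell's law]\label{snell}
Let $\Om$ be a symmetric minimizer. At a rim of type I,
\[
\rho_+\cos\al_+=\rho_-\cos\al_- .
\]
At a rim of type II of a piece lying in a phase of density $\rho$, we have $\rho\cos\al=\pm\ga$. The sign is $+$ if $\Om$ lies on the inner side of the adjacent piece of $\pa\Om\cap\Si$, and $-$ otherwise.
\end{theorem}

\begin{proof}
Move the rim along $\Si$ at unit speed, in the direction that enlarges the cap or disc that it bounds. Since the pieces have mean curvature $H$, only boundary terms remain in the first variation of $\cG$. Per unit measure of the rim, an outer piece contributes $\rho_+\cos\al_+$ and an inner piece contributes $-\rho_-\cos\al_-$. A piece on $\Si$ contributes $\ga$ if it grows and $-\ga$ if it shrinks. The sum must vanish.
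\end{proof}

The same computation shows that
\begin{equation}\label{slope}
d\cF=H\,dV
\end{equation}
along any smooth family of sets that obey these laws and whose pieces off $\Si$ have a common mean curvature $H$, which may depend on the parameter.

\begin{corollary}\label{push}
Let $\Om$ be a symmetric minimizer with multiplier $H$.
\begin{itemize}
\item[\rm(i)] Suppose that a piece of $\pa\Om$ lies on $\Si$ and that the density equals $\ga$ on the side not occupied by $\Om$. Then $H$ is at most the mean curvature of this piece with respect to the outer normal of $\Om$.
\item[\rm(ii)] For the slab density, $\Om$ is not a ball outside $\Pi$. For the ball density with $\la<1$, $\Om$ is neither a ball outside $B$ nor the union of such a ball with $B$. For the ball density with $\la>1$, $\Om$ is not $B$ with an interior ball removed.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $H_\Si$ be that mean curvature. Push the piece outwards by $\ep\eta$, where $\eta\ge0$ is a bump function. Then $\cG$ changes by $\ep\ga(H_\Si-H)\int\eta+O(\ep^2)$ and $V$ changes by $O(\ep)$. Apply \eqref{fix}.

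(ii) Slide the ball in question until it touches $\Si$, which changes neither $\cF$ nor $V$. Then push it across $\Si$ to depth $\ep$. A cap of area comparable to $\ep^{(N-1)/2}$ either disappears from the boundary or enters a phase of lower density, and no new boundary is created. The volume changes by $O(\ep^{(N+1)/2})$. This contradicts \eqref{fix}.
\end{proof}

\subsection{Characterization of the candidates for the ball density}

We name four families.
\begin{itemize}
\item An \emph{orthogonal ball} is $K_R$ with $\al=\pi/2$.
\item For $\la<1$, a \emph{bud} is $B\cup K_R$ with $\cos\al=\la$.
\item For $\la>1$, a \emph{drop} is $B\cap K(\te,\te+\al)$ with $\cos\al=1/\la$ and $0<\te<\pi$.
\item For $\la>1$, put $\mu=(\la+1)/(\la-1)$ and $\te_0=\arctan\sqrt\mu$. For $0<\te\le\te_0$, a \emph{lens} is the union of two opposite segments of half-angle $\ph<\pi/2$ whose common base spans the edge of $D_\te$, where
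\begin{equation}\label{lenslaw}
\tan\ph\,\tan\te=\mu .
\end{equation}
\end{itemize}
The curvature $h=\cos\al+\sin\al\cot\te$ of a drop decreases in $\te$. It equals $1$ at $\te=(\pi-\al)/2=\te_0$, where the drop and the lens coincide.

For orthogonal balls, Lemma \ref{form}(iii) gives $dV/dR>N\ga|B|R^{N-1}$, so $V>\ga|B|R^N$. By \eqref{slope}, $d\cF/dV=(N-1)/R>\ga^{1/N}e'(V)$. Hence
\begin{equation}\label{orth}
\cF>\ga^{1/N}e(V)\qquad\text{for every orthogonal ball.}
\end{equation}

\begin{theorem}\label{list}
Let $\Om$ be a symmetric minimizer for the ball density. If $\la<1$, it is a ball contained in $B$, a bud or an orthogonal ball. If $\la>1$ and $v<\la|B|$, it is a ball outside $B$, a lens, or a drop with $\te\ge\te_0$.
\end{theorem}

\begin{proof}
\emph{Step 1. Suppose that $\Om_+\neq\emptyset$ and that $\Om_-$ is neither empty nor $B$.} The outer piece gives $H=(N-1)/R>0$. So both pieces bound balls of radius $R$, and $\te_-<\pi$.

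Assume that $\te_+\ne\te_-$ or that both vanish. Near this configuration, $\cF$ is the sum of a term depending only on $\Om_+$ and a term depending only on $\Om_-$. Vary the radius of each ball separately, keeping its angle of incidence fixed. A ball that does not cross $\Si$ is first moved off $\Si$ and then varied concentrically. By Lemma \ref{form}(iii) each volume increases with its radius. By the computation leading to \eqref{slope}, each term has derivative $(N-1)/R$ with respect to its weighted volume. Both terms are thus strictly concave functions of their volumes, and an exchange of volume lowers $\cF$. This is a contradiction.

Hence $\te_+=\te_-=\te\in(0,\pi)$ and $\sin\ph_+=\sin\ph_-=\sin\te/R$. If $\ph_+=\ph_-$, Snell's law gives $(\la-1)\cos\al=0$, so $\Om$ is an orthogonal ball. By \eqref{orth}, a ball outside $B$ does better when $\la>1$.

Otherwise $\ph_+=\ph$ and $\ph_-=\pi-\ph$. Both exceed $\te$, so $\te<\pi/2$, and Snell's law reads
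\[
(1+\la)\cos\ph\cos\te=(\la-1)\sin\ph\sin\te .
\]
If $\la>1$, this is \eqref{lenslaw}, and $\ph>\te$ means $\te<\te_0$. If $\la<1$, both segments have half-angle $\ph>\pi/2$. By Lemma \ref{form}(ii), their areas are strictly concave in their measures when the rim is fixed. An exchange of volume again lowers $\cF$.

\emph{Step 2. The remaining cases for $\la<1$.} If $\Om\subset B$, then $\cF=\la P$, so $\Om$ is a ball. Otherwise $\Om_+\ne\emptyset$, $H>0$, and $\Om_-$ is empty or equal to $B$. Corollary \ref{push}(ii) gives $\te_+>0$. Corollary \ref{push}(i) then excludes $\Om_-=\emptyset$, because the piece on $\Si$ would have mean curvature $-(N-1)$. So $\Om_-=B$. If $\te_+=\pi$, then $\cF=e(|\Om|)>e(v)$, and a ball outside $B$ does better. Hence $0<\te_+<\pi$, and Snell's law shows that $\Om$ is a bud.

\emph{Step 3. The remaining cases for $\la>1$.} We have $\Om_-\ne B$ because $v<\la|B|$. If $\Om_-=\emptyset$, then $\cF=P$ and $\Om$ is a ball outside $B$. Otherwise $\Om\subset B$. If $\te_-=0$, then $\cF=\la^{1/N}e(v)>e(v)$. The case $\te_-=\pi$ is excluded by Corollary \ref{push}(ii). So $\Om$ is a drop by Snell's law, and Corollary \ref{push}(i) gives $h\le1$, that is, $\te\ge\te_0$.
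\end{proof}

The idea of comparing buds and orthogonal balls at equal radius is due to Pavlak and Shen \cite{PS}, who proved the next lemma for $N=2$ by a different argument.

\begin{lemma}\label{radius}
Let $\la<1$, and let $\Delta(R)$ be the value of $\cF$ on the bud of radius $R$ minus its value on the orthogonal ball of radius $R$. Then $\Delta>0$ on $(0,\infty)$, and $\liminf_{R\to\infty}\Delta(R)>0$.
\end{lemma}

\begin{proof}
Let $\cos\al=\la$. Denote by $\beta_b$ and $\beta_o$ the values of $\pi-\ph$ for the bud and for the orthogonal ball. By Lemma \ref{form}(iii),
\[
\cot\beta_b=(R-\la)/\sin\al,\qquad \cot\beta_o=R .
\]

Suppose first that $R\ge1/\la$. Both angles are then acute. The part of $\Si$ on the boundary of the bud is at most a hemisphere, since $\cos\te$ has the sign of $1-R\la$. Let $a$ and $b=R/\sqrt{1+R^2}$ be the radii of the rims of the bud and of the orthogonal ball. Put $p_1(y)=(1-y^2)^{-1/2}$ and $p_R(y)=(1-y^2/R^2)^{-1/2}$. Writing the caps as graphs over their bases, we obtain
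\[
\frac{\Delta(R)}{(N-1)\om}=\int_0^a(\la p_1-p_R)\,y^{N-2}dy+(1-\la)\int_0^bp_R\,y^{N-2}dy .
\]
For $y<\min\{a,b\}$ the total integrand is $\la(p_1-p_R)y^{N-2}>0$. For $a<y<b$ it is positive. For $b<y<a$ it is nonnegative, because $p_1/p_R$ is increasing and equals $R\ge1/\la$ at $y=b$. So $\Delta(R)>0$. As $R\to\infty$ we have $a\to\sin\al$ and $b\to1$, which gives the positive lower limit.

Now let $R\le1/\la$. Then $R(1-\sin\al)\le(1-\sin^2\al)/\la=\la$, so $\beta_b\ge\beta_o$. By Lemma \ref{form}(iii) and \eqref{slope},
\[
\Delta'(R)=N(N-1)\om R^{N-2}\big[(1-\la)I(\beta_o)-I(\beta_b)\big]<0 .
\]
Hence $\Delta(R)\ge\Delta(1/\la)>0$.
\end{proof}

\begin{lemma}\label{lens}
Let $\la>1$. For $0<v<\la|B|$, let $M(v)$ be the least value of $\cF$ among lenses, and drops with $\te\ge\te_0$, of volume $v$. There is $v_2\in[2\la\om I(\te_0),\la|B|)$ with the following property. The minimum is attained by the lens of volume $v$ with the smallest $\te$ when $v\le v_2$, by the unique drop of volume $v$ when $v\ge v_2$, and by no other set of the two families. Moreover, $M/e$ is continuous and strictly decreasing, with limits $((1+\la)/2)^{1/N}$ at $0$ and $\la^{-(N-1)/N}$ at $\la|B|$.
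\end{lemma}

\begin{proof}
Along the lenses $\ph$ decreases in $\te$, and $R=\sin\te/\sin\ph$ increases to $1$. If $A$ and $W$ refer to one of the two segments, then
\begin{equation}\label{lensFV}
\cF=(1+\la)A,\qquad V=(1+\la)W+(\la-1)\om I(\te).
\end{equation}
Here $\om I(\te)\le W\le|B|R^N/2$. Hence $V\le2\la W<\la|B|$, and $V(\te_0)=2\la\om I(\te_0)$.

By \eqref{lenslaw},
\[
\frac{d\ph}{d\te}=-\frac{\sin\ph\cos\ph}{\sin\te\cos\te},\qquad \frac1R\frac{dR}{d\te}=\frac{\cos^2\te+\cos^2\ph}{\sin\te\cos\te}.
\]
Differentiating \eqref{lensFV}, we obtain
\[
\frac{\sin\te\cos\te}{(1+\la)\om\sin^N\te}\,\frac{dV}{d\te}=NL(\ph)(\cos^2\te+\cos^2\ph)-\cot\ph\,(\sin^2\ph-\cos^2\te).
\]
Put $t=\cot\ph=\mu^{-1}\tan\te\in(0,\mu^{-1/2}]$. The right-hand side has the sign of
\[
NL(\ph)\,(t^{-3}+2t^{-1}+\mu^2t)-(\mu^2-1).
\]
This expression tends to $+\infty$ as $t\to0$. It is strictly decreasing in $t$, because $L'>0$ and $\mu^2t^4\le1$. So there is $\te_1\le\te_0$ such that $V$ increases on $(0,\te_1]$ and decreases on $[\te_1,\te_0]$.

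The volume of the drops increases in $\te$ and tends to $\la|B|$. This follows from Lemma \ref{form}(iii), applied to the drop when $h>0$ and to its complement in $B$ when $h<0$.

Let $F_1,F_2,F_3$ express $\cF$ as a function of the volume on the ranges $\te\le\te_1$, $\te_1\le\te\le\te_0$ and $\te\ge\te_0$. If $\te_1=\te_0$, take $v_2=V(\te_0)$. Otherwise \eqref{slope} gives $F_1'>F_2'>F_3'$ on $(V(\te_0),V(\te_1))$. Also $F_2=F_3$ at the left end of this interval, and $F_2=F_1$ at the right end. Hence $F_2>\max\{F_1,F_3\}$ inside it, and $F_1-F_3$ increases through a unique zero $v_2$. This proves the first assertion.

By \eqref{slope}, $\cF/e(V)$ is a strictly decreasing function of $V$ wherever $\cF>NhV$, where $h=H/(N-1)$. For a lens, \eqref{seg}, \eqref{lenslaw} and \eqref{lensFV} give
\[
\cF-NhV=(\la-1)\,\om\,\frac{\sin\ph\;\psi(\te)}{\sin\te\cos\te}>0 .
\]
For a drop with $h\le0$ the inequality is obvious. For a drop with $h>0$, we have $\cF=\la A+(N-1)\om J(\te)$ and $V=\la(W+\om I(\te))$, where $A$ and $W$ refer to a segment of half-angle $\pi-\te-\al$. Then \eqref{seg} and $\la\cos\al=1$ give
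\[
\cF-NhV=\la\,\om\sin\al\,\frac{\psi(\te)}{\sin\te}>0 .
\]
Finally, $\ph\to\pi/2$ and $I(\te)=o(W)$ as $\te\to0$, while $\cF\to P(B)$ as $\te\to\pi$. This gives the two limits.
\end{proof}

\subsection{Characterization of the candidates for the slab density}

For $k\ge0$ and $0<\ph<\pi$, equation \eqref{first} has a unique positive root $u(\ph,k)$. This root is strictly increasing in $k$, and $u\ge\sin\ph$. Put
\[
T(k;\ph_1,\ph_2)=\int_{\ph_1}^{\ph_2}\frac{\sin\ph\,d\ph}{N-1-(N-2)\sin\ph/u(\ph,k)},\qquad T(k)=T(k;0,\pi).
\]
Then $T(k)$ is continuous and strictly decreasing, and $T(0)=2$.

\begin{theorem}\label{struct}
Let $\Om$ be a symmetric minimizer for $\cP(v)$ or $\cP_0(v)$ that is not a ball contained in $\Pi$. Then its arc joins the two walls, $k\ge0$, and $\ph$ increases along the arc from $\ph_1$ at $x_1=1$ to $\ph_2$ at $x_1=-1$.

In $\{x_1>1\}$, either $\Om$ is empty and $\ph_1=0$, or $\Om$ is a dome of radius $R$ and half-angle $\ph_+$ with
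\begin{equation}\label{wall}
\la\cos\ph_+=\cos\ph_1 .
\end{equation}
The base of the dome is contained in the trace of $\Om\cap\Pi$, and the two coincide if $\ph_1>0$. The same holds in $\{x_1<-1\}$, with $\pi-\ph_2$ in place of $\ph_1$. Moreover,
\begin{equation}\label{poho}
R\,T(k;\ph_1,\ph_2)=2,\qquad \cF(\Om)=\frac{Nv}{R}-2\om kR^{N-2}.
\end{equation}
If $\Om$ has a dome, then $(\ph_1,\ph_2)\ne(0,\pi)$.
\end{theorem}

\begin{proof}
\emph{Step 1. The walls.} Let $r_-$ and $r_+$ be the radii of the inner and outer traces on a wall. Since $H>0$, Corollary \ref{push}(i) gives $r_+\le r_-$. A detached ball in an outer half-space is excluded by strict subadditivity and Corollary \ref{push}(ii). In particular $\Om\cap\Pi\neq\emptyset$.

Consider the wall $x_1=1$ and suppose that $r_->0$ there. If $r_+=r_-$, Snell's law is \eqref{wall}. If $r_+<r_-$, it gives $\cos\ph_1=1$, and also $\la\cos\ph_+=1$ when there is a dome. In the first case $\sin\ph_1\le\sin\ph_+=u$, and in the second $\sin\ph_1=0$. So $k\ge0$ by \eqref{first}, and $k=0$ only if $r_+=r_-$ and $\ph_1=\ph_+=\pi/2$.

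If the arc does not join the walls, then $k=0$. As $\Om$ is not a ball in $\Pi$, it is then a ball of radius $R<2$ centred on a wall. Fix its rim and move a weighted volume $\delta>0$ from the outer half to the inner half. By Lemma \ref{form}(ii), a segment on this base whose measure exceeds that of the half-ball by $w$ has $dA/dW=H-cw^2+O(w^3)$, with $c>0$. So $\cF$ changes by
\[
-\tfrac c3(1-\la^{-2})\delta^3+O(\delta^4)<0,
\]
a contradiction. Hence the arc joins the walls. If it meets the wall $x_1=1$ on the axis, then $k=0$ and $\ph_1=0$.

\emph{Step 2. The identities.} By \eqref{ode}, $R\ph'=N-1-(N-2)\sin\ph/u\ge1$. Since $\int\sin\ph\,ds=2$, the first identity in \eqref{poho} follows. Next, \eqref{ode} and \eqref{first} give
\[
(N-1)r^{N-2}-\frac NRr^{N-1}\sin\ph=(r^{N-1}\cos\ph)'-kR^{N-2}\sin\ph .
\]
Multiply by $\om$ and integrate. The left-hand side becomes $P(\Om,\Pi)-N|\Om\cap\Pi|/R$. Add the areas of the flat pieces, and add $\la$ times \eqref{seg} for each dome. The terms at $x_1=1$ sum to
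\[
\om\big(-r_-^{N-1}\cos\ph_1+r_-^{N-1}-r_+^{N-1}+\la r_+^{N-1}\cos\ph_+\big),
\]
which vanishes by Step 1. The same is true at $x_1=-1$. This proves the second identity.

\emph{Step 3. The last assertion.} Suppose that $(\ph_1,\ph_2)=(0,\pi)$ and that there is a dome. Both inner traces have radius $r_0=Rk^{1/(N-1)}>0$. Replace $r$ by $r+t$ along the arc, with $t>0$ small. Shrink one dome by a factor $\sigma(t)<1$ about the centre of its base, so as to preserve $V$. Up to a constant, $\cG$ becomes $G_1(t)+G_2(\sigma)$, where
\[
G_1(t)=\om\Big[(N-1)\int(r+t)^{N-2}ds+2(r_0+t)^{N-1}-H\int(r+t)^{N-1}\sin\ph\,ds\Big],
\]
\[
G_2(\sigma)=(\la A-\om r_+^{N-1})\,\sigma^{N-1}-\la HW\sigma^N .
\]
By \eqref{seg} and $\la\cos\ph_+=1$, we have $\la A-\om r_+^{N-1}=\la NW/R$. Hence $G_2'(1)=0$ and $G_2''(1)<0$.

For any $p$, \eqref{ode} and an integration by parts give
\[
H\int r^p\sin\ph\,ds=2r_0^p+p\int r^{p-1}ds+(N-2-p)\int r^{p-1}\sin^2\ph\,ds .
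\]
Taking $p=N-2$ and $p=N-3$, we find
\[
G_1'(0)=0,\qquad G_1''(0)=-(N-1)(N-2)\,\om\int r^{N-4}\sin^2\ph\,ds<0 .
\]
So $\cF$ decreases at fixed volume, a contradiction.
\end{proof}

A set as in Theorem \ref{struct} with no dome and $k>0$ is called a \emph{pancake}. It has $(\ph_1,\ph_2)=(0,\pi)$ and two flat faces on the walls.

A set with a single dome, on the wall $x_1=1$, is called a \emph{bell}. It has $0<\ph_1<\ph_2=\pi$ and a flat face, possibly reduced to a point, on the other wall. Bells form a one-parameter family: $\ph_1$ determines $\ph_+$ by \eqref{wall}, then $k$ by \eqref{first} with $u=\sin\ph_+$, and then $R$ by \eqref{poho}.

\begin{theorem}\label{onedome}
If $\la>\la_N$, a symmetric minimizer has at most one dome.
\end{theorem}

\begin{proof}
Our hypothesis means that
\[
q(z):=\la^2-(N-1)z+(N-2)z^2\ge\la^2-\la_N^2>0\qquad\text{for all }z\in\mathbb R .
\]
Put $u_0=\sqrt{1-\la^{-2}}$. At a rim of type I of radius $Ru$ we have $u=\sin\ph_+\in[u_0,1]$. By \eqref{wall}, the arc has $\sin\ph=S(u):=\sqrt{1-\la^2+\la^2u^2}$ there. Thus
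\[
k=\chi(u):=u^{N-2}(u-S(u)),\qquad \chi'(u)=-\frac{u^{N-1}}{S}\,q\Big(\frac Su\Big)<0\quad(u>u_0).
\]

Suppose that there are two domes. By Theorem \ref{struct} we may assume that $\ph_1>0$, so that $k<\chi(u_0)=u_0^{N-1}$. If $\ph_2=\pi$, the inner trace on $x_1=-1$ would have radius $Rk^{1/(N-1)}<Ru_0$. It could not contain the base of the dome, which has radius $Ru_0$. So both rims are of type I. They have the same radius because $\chi$ is injective. Therefore $\ph_2=\pi-\ph_1$ and $0<\ph_1<\pi/2$. The arc is the graph of an even function $r(x_1)$, which extends beyond $[-1,1]$ as a solution of the same equation.

For small $t$, let $\Om_t$ have profile $r(x_1+t)$ in $\Pi$. Close it on both walls by domes of radius $R$ and half-angle less than $\pi/2$. By symmetry, $V(\Om_t)=v+O(t^2)$ and
\[
\cG(\Om_t)=g(1+t)+g(1-t).
\]
Here $g(\tau)$ is the contribution to $\cG$ of the profile over $[0,\tau]$, plus that of a dome of density $\la$ whose base has radius $r(\tau)$.

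A dome of radius $R$ and half-angle $\ph_+$ contributes $\la(N-1)\om R^{N-1}(J-I)(\ph_+)$. The derivative of this quantity with respect to the radius $r$ of the base is $\la(N-1)\om r^{N-2}\cos\ph_+$. Using $dr/d\tau=-\cot\ph$ and \eqref{first}, we get
\begin{align*}
\frac{g'(\tau)}{(N-1)\om}&=\frac{r^{N-2}}{\sin\ph}-\frac{r^{N-1}}R-\la r^{N-2}\cos\ph_+\cot\ph\\
&=-kR^{N-2}+r^{N-2}\cot\ph\,(\cos\ph-\la\cos\ph_+).
\end{align*}
The last bracket vanishes at $\tau=1$. We have $\sin\ph_+=u$, and $d(\sin\ph)/du=N-1-(N-2)z$ with $z=\sin\ph/u$. At $\tau=1$, the derivative of the bracket with respect to $u$ is therefore
\[
\frac{\la u}{\cos\ph_+}-\frac{\sin\ph\,(N-1-(N-2)z)}{\cos\ph}=\frac{u\,q(z)}{\cos\ph}>0 .
\]
Since $\cot\ph>0$ and $du/d\tau<0$, we conclude that $g''(1)<0$. Thus $\cG(\Om_t)\le\cG(\Om)-ct^2$ for some $c>0$, which contradicts \eqref{fix}.
\end{proof}

\section{Proof of the main results}\label{s5}

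Every ball, bud, drop, lens, pancake and bell that is a symmetric set satisfies the condition on the slices in Lemma \ref{sym}(ii). Hence, once $\Om^*$ is known to be one of these, the minimizer $\Om$ is a rotation or a translate of $\Om^*$. It suffices to compare symmetric sets.

\begin{theorem}\label{main1}
Consider the ball density with $\la<1$. There is $v_*>\la|B|$ such that, up to rotations, the minimizers of \eqref{pb} are exactly the following sets of volume $v$:
\begin{itemize}
\item[\rm(i)] the balls contained in $B$, if $v\le\la|B|$;
\item[\rm(ii)] the unique bud, if $\la|B|<v\le v_*$;
\item[\rm(iii)] the unique orthogonal ball, if $v\ge v_*$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{form}(iii), the volumes of buds and of orthogonal balls increase with $R$. They range over $(\la|B|,\infty)$ and $(0,\infty)$ respectively. A ball in $B$ has $\cF=\la^{1/N}e(v)$. So (i) follows from Theorem \ref{list} and \eqref{orth}.

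For $v>\la|B|$, let $F_b(v)$, $F_o(v)$ be the values of $\cF$ on the bud and on the orthogonal ball of volume $v$, and let $R_b$, $R_o$ be their radii. By \eqref{orth}, $F_b<F_o$ near $v=\la|B|$. At equal radius the two volumes differ by at most $2|B|$, and $F_o'(v)\to0$ as $v\to\infty$. So Lemma \ref{radius} gives $F_b>F_o$ for large $v$.

Suppose that $F_b(v)=F_o(v)$. Along orthogonal balls $\cF$ increases with the radius, so Lemma \ref{radius} gives $R_b<R_o$. By \eqref{slope},
\[
(F_b-F_o)'(v)=(N-1)(R_b^{-1}-R_o^{-1})>0 .
\]
Hence $F_b-F_o$ has exactly one zero $v_*$, and Theorem \ref{list} completes the proof.
\end{proof}

\begin{theorem}\label{main2}
Consider the ball density with $\la>1$. There are $v_1,v_2\in(0,\la|B|)$ such that, up to rotations, the minimizers of \eqref{pb} are exactly the following sets of volume $v$:
\begin{itemize}
\item[\rm(i)] the balls outside $B$, if $v\le v_1$;
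\item[\rm(ii)] the lens with the smallest $\te$, if $v_1\le v\le v_2$;
\item[\rm(iii)] the unique drop, if $\max\{v_1,v_2\}\le v<\la|B|$;
\item[\rm(iv)] the balls containing $B$, if $v\ge\la|B|$.
\end{itemize}
If $\la$ is close to $1$, then $v_1<v_2$, so lenses do occur. If $\la\ge2^N$, they do not.
\end{theorem}

\begin{proof}
For $v\ge\la|B|$ we have
\[
\cF(\Om)\ge P(\Om)\ge e(|\Om|)\ge e\big(v-(\la-1)|B|\big),
\]
with equality throughout exactly for balls containing $B$. For $v<\la|B|$, Theorem \ref{list} gives $\cP=\min\{e,M\}$. By Lemma \ref{lens}, $M/e$ decreases through the value $1$ at a unique point $v_1$. This proves (i)--(iv).

For a lens, $2A\ge e(2W)$ and $V\le2\la W$. So \eqref{lensFV} gives
\begin{equation}\label{lensbound}
\cF\ge\frac{1+\la}{2\la^{(N-1)/N}}\,e(V).
\end{equation}
The factor exceeds $1$ when $\la\ge2^N$, and then no lens is a minimizer.

Finally, consider the ball $K(\te,\pi/2)$ with $\te<\pi/2$, whose radius is $\sin\te$. Formulas \eqref{lensFV} hold for it with $\ph=\pi/2$. Thus
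\[
\frac{d}{d\la}\Big|_{\la=1}\log\frac{\cF^N}{e(V)^N}=\frac12-(N-1)\frac{L(\te)}{I(\pi)} .
\]
As $\te\to\pi/2$ the right-hand side tends to $(2-N)/2<0$. Fix $\te$ for which it is negative. For $\la$ close to $1$, this ball has $\cF<e(V)$, so $v_1<V$. As $\la\to1$ we have $V\to|B|\sin^N\te<|B|$, while $v_2\ge2\la\om I(\te_0)\to|B|$. Hence $v_1<v_2$.
\end{proof}

For $N=2$ the factor in \eqref{lensbound} exceeds $1$ for every $\la>1$. This is why lenses are never optimal in the plane.

\begin{theorem}\label{main3}
Consider the slab density. There is $v_*>|B|$ such that the following hold.
\begin{itemize}
\item[\rm(i)] If $v\le|B|$, the minimizers of \eqref{pb} are the balls of volume $v$ contained in $\Pi$.
\item[\rm(ii)] If $|B|<v<v_*$, the minimizer is a pancake, unique up to translations. If $v>v_*$, no minimizer is contained in $\Pi$. If $v=v_*$, both kinds occur.
\item[\rm(iii)] If $\la>\la_N$, in particular for every $\la>1$ when $N=3$, each minimizer not contained in $\Pi$ is a bell, up to a translation and a reflection.
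\item[\rm(iv)] Let $N\ge4$ and $v=|B|R_0^N$, where $R_0>1$ and $R_0\ne2$. If $\la$ is close enough to $1$, every minimizer has positive measure in both $\{x_1>1\}$ and $\{x_1<-1\}$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Stretch the two outer half-spaces away from the walls by the factor $\la$ in the direction $e_1$. The image of $\Om$ has measure $V(\Om)$ and perimeter at most $\cF(\Om)$. The latter inequality is strict if $\Om\not\subset\Pi$, since then $\nu_1\ne0$ on a part of $\pa^*\Om\setminus\ol\Pi$ of positive measure. So $\cF(\Om)\ge e(v)$, with equality exactly for balls in $\Pi$.

\smallskip
(ii) Let $v>|B|$. By Theorem \ref{struct}, a symmetric minimizer for $\cP_0(v)$ is a pancake. Its radius is $R(k)=2/T(k)$, and
\[
\cP_0(v)=\frac{Nv}{R(k)}-2\om kR(k)^{N-2}.
\]
The right-hand side is continuous and strictly decreasing in $k$. So $k=k(v)$ is unique and depends continuously on $v$. By \eqref{dil}, $\cP_0$ is touched from above at $v$ by a smooth function of slope $(N-1)/R(k(v))$. This slope is continuous in $v$, so $\cP_0$ is $C^1$ with this derivative.

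Let $\mathcal O$ be the set of volumes for which some minimizer of \eqref{pb} is not contained in $\Pi$. By (i), $\mathcal O\subset(|B|,\infty)$. Take $v\in\mathcal O$ and a symmetric minimizer with a dome and with parameters $R,k$. Since $(\ph_1,\ph_2)\ne(0,\pi)$, the first identity in \eqref{poho} gives $R>R(k)\ge1$. If $R\le R(k(v))$, then $k<k(v)$, and the second identity gives $\cP(v)>\cP_0(v)$, which is absurd. So $R>R(k(v))$.

By \eqref{dil}, $\cP$ is touched from above at $v$ by a smooth function of slope $(N-1)/R<\cP_0'(v)$. Hence the continuous function $D=\cP_0-\cP\ge0$ satisfies
\begin{equation}\label{incr}
D(v+\delta)>D(v)\qquad\text{for }v\in\mathcal O\text{ and all small }\delta>0 .
\end{equation}
If $v\in\mathcal O$ and $v'>v$, the maximum of $D$ on $[v,v']$ is positive. It is therefore attained at a point of $\mathcal O$, and by \eqref{incr} this point is $v'$. So $D>0$ on $(v,\infty)$.

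The set $\mathcal O$ is not empty. Indeed, a subset of $\Pi$ of volume $v$ has a slice of area at least $v/2$, so $\cP_0(v)\ge v$, whereas $\cP(v)\le\la^{1/N}e(v)$.

The set $\mathcal O$ is also closed. By \eqref{wall} and $R\ge1$, every dome of a minimizer has measure at least $\om I(\arccos(1/\la))$. As in Theorem \ref{exist}, symmetric minimizers with convergent volumes have a subsequence that converges in $L^1$. The limit is a minimizer because $\cP$ is continuous, and it has positive measure outside $\Pi$.

Thus $\mathcal O=[v_*,\infty)$ with $v_*>|B|$. We have $D=0$ on $(0,v_*)$, hence also at $v_*$, and $D>0$ beyond $v_*$. This proves (ii).

\smallskip
(iii) This follows from Theorems \ref{struct} and \ref{onedome}.

\smallskip
(iv) Put $\ep=\la-1$, $H_0=(N-1)/R_0=e'(v)$ and
\[
\Gamma(\Om)=P(\Om,\ol\Pi)-H_0|\Om\cap\Pi| .
\]
If $V(\Om)=v$, then $\la|\Om|=v+\ep|\Om\cap\Pi|$. The isoperimetric inequality gives
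\begin{equation}\label{exp}
\cF(\Om)\ge\la e(|\Om|)-\ep P(\Om,\ol\Pi)=\la^{1/N}e(v)-\ep\Gamma(\Om)+O(\ep^2),
\end{equation}
with equality for balls and with an error term that is uniform in $\Om$. On the ball of radius $R_0$ centred at $\tau e_1$, the functional $\Gamma$ takes the value
\[
\Gamma_0(\tau)=\frac{(N-1)\om}{R_0}\int_{\tau-1}^{\tau+1}p(t)\,dt,\qquad p(t)=t^2(R_0^2-t^2)_+^{(N-3)/2}.
\]
Since $N\ge4$, $p$ is continuous. So $\Gamma_0$ is an even $C^1$ function, and it is nonincreasing on $[R_0-1,\infty)$. Moreover $\Gamma_0'(R_0-1)<0$, because $p(R_0-2)>0$. Hence every maximum point $\tau$ of $\Gamma_0$ satisfies $|\tau|+1<R_0$.

Symmetrization preserves the measure in each phase, so it is enough to consider symmetric minimizers $\Om_\ep$ along a sequence $\ep\to0$. They are uniformly bounded, $|\Om_\ep|\to v$, and $P(\Om_\ep)\le\la^{1/N}e(v)$. A subsequence thus converges in $L^1$, with convergence of perimeters, to a ball of radius $R_0$ centred at some $\tau e_1$. The boundary of this ball meets the walls in a null set, so $\Gamma(\Om_\ep)\to\Gamma_0(\tau)$.

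Comparing $\Om_\ep$ with balls of weighted volume $v$ by means of \eqref{exp}, we see that $\tau$ maximizes $\Gamma_0$. The limit ball therefore has positive measure in both outer half-spaces, and so does $\Om_\ep$ for small $\ep$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}
\bibitem{BCF} M. Barchiesi, F. Cagnetti, N. Fusco, \emph{Stability of the Steiner symmetrization of convex sets}, J. Eur. Math. Soc. 15 (2013), 1245--1278.
\bibitem{BS} J. Bokowski, E. Sperner, \emph{Zerlegung konvexer K\"orper durch minimale Trennfl\"achen}, J. Reine Angew. Math. 311/312 (1979), 80--100.
\bibitem{Borell} C. Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975), 207--216.
\bibitem{BBCLT} W. Boyer, B. Brown, G. R. Chambers, A. Loving, S. Tammen, \emph{Isoperimetric regions in $\mathbb R^n$ with density $r^p$}, Anal. Geom. Metr. Spaces 4 (2016), 236--265.
\bibitem{CPS} F. Cagnetti, M. Perugini, D. St\"oger, \emph{Rigidity for perimeter inequality under spherical symmetrisation}, Calc. Var. Partial Differential Equations 59 (2020), Paper No. 139.
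\bibitem{CMV} A. Ca\~nete, M. Miranda Jr., D. Vittone, \emph{Some isoperimetric problems in planes with density}, J. Geom. Anal. 20 (2010), 243--290.
\bibitem{CHS} L. Cavallina, A. Henrot, S. Sakaguchi, \emph{The double queen Dido's problem}, arXiv:2003.02466.
\bibitem{Chambers} G. R. Chambers, \emph{Proof of the log-convex density conjecture}, J. Eur. Math. Soc. 21 (2019), 2301--2332.
\bibitem{GMT} E. Gonzalez, U. Massari, I. Tamanini, \emph{On the regularity of boundaries of sets minimizing perimeter with a volume constraint}, Indiana Univ. Math. J. 32 (1983), 25--37.
\bibitem{HY} W.-Y. Hsiang, W.-C. Yu, \emph{A generalization of a theorem of Delaunay}, J. Differential Geom. 16 (1981), 161--177.
\bibitem{LPPS} S. Leon, R. Pavlak, E. Pulla, X. S. Shen, \emph{A comparison theorem for the planar strip isoperimetric problem}, arXiv:2609.36564.
\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.
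\bibitem{MP} F. Morgan, A. Pratelli, \emph{Existence of isoperimetric regions in $\mathbb R^n$ with density}, Ann. Global Anal. Geom. 43 (2013), 331--365.
\bibitem{PS} R. Pavlak, X. S. Shen, \emph{A single transition between types of isoperimetric sets in the plane with ball density}, arXiv:2612.12335.
\end{thebibliography}
\end{small}

\end{document}
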